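% Claude. Autonomous unpublished manuscript
\mag=\magstep1
\documentstyle{amsppt}

\topmatter
\title A short proof of Kawamata's finiteness theorem
for Calabi-Yau fiber spaces
\endtitle
\rightheadtext{Finiteness theorem for Calabi-Yau fiber spaces}
\endtopmatter

\document

\head Introduction
\endhead

A {\it Calabi-Yau fiber space} is a projective surjection $f: X \to S$ with
connected fibers between normal complex varieties, where $X$ is
$\Bbb Q$-factorial and terminal and $K_X \equiv 0$ over $S$.
The finiteness part of the Morrison-Kawamata cone conjecture consists of two
assertions (see Definition 1.1 for the terms):

(1) Modulo $\operatorname{Aut}(X/S)$, the effective nef cone $\Cal A^e(X/S)$
has finitely many faces given by birational contractions or
fiber space structures.

(2) Modulo $\operatorname{Bir}(X/S)$, the marked minimal models of $f$ give
finitely many chambers. Equivalently, the minimal models of $f$ fall into
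finitely many isomorphism classes.

Kawamata proved both for $0 < \dim S < \dim X = 3$, along with the
finiteness of the faces of all the chambers modulo $\operatorname{Bir}(X/S)$
([K2, Theorems 3.6 and 4.4]).
We give a short proof of this theorem (Theorem 4.2) and of its consequence for
3-folds of positive Kodaira dimension (Theorem 4.3).
The case $\dim S = 3$, due to [KM], is reproved on the way.

The proof in [K2] treats elliptic fibrations first and surface fibrations next.
It uses equidimensional models, an induction on the space of vertical divisors,
and two analyses of divergent sequences of classes.
This method was extended in [FHS] and [MS].
The work closest to ours is that of Li-Zhao [LZa] and Li [L] (see also [X]).
They lift a polyhedral cone from the generic fiber so that its translates cover
the movable classes, and then decompose it into Shokurov polytopes.
Li-Zheng [LZe] go on to construct fundamental domains, which we do not consider.
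These papers allow $X$ to have any dimension.

We take the plan of covering by one polyhedral cone from [LZa] and [L], and
the use of translations of the generic fiber from [K2].
What we contribute is a short argument for each of the three steps of this plan.

First, a cone generated by $r$ effective divisors accounts for only finitely
many contractions (Proposition 2.1).
The bound on the length of extremal rays turns this into a direct induction
on $r$, so no polyhedral decomposition has to be constructed.

Second, all the generic fibers are treated on one Galois cover, which is
a K3 surface or an abelian variety (Section 3).
This replaces both the cone conjecture for the four classes of surfaces over
a non-closed field and the study of automorphism and Picard schemes in [L].

Third, the passage from the generic fiber to $X$ comes down to the fact that
a cube is the convex hull of its vertices (Proposition 4.1).
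Big and non-big classes are treated alike.
We need neither the Mordell-Weil theorem nor the theory of group actions on
degenerate cones.

We quote the log minimal model program and log abundance for 3-folds
(Theorem 1.4), classical facts on surfaces and abelian varieties including the
Torelli theorem for K3 surfaces, and classical facts on arithmetic groups.
No result of [K2] and no case of the cone conjecture is assumed.

\head 1. Contractions and their cones
\endhead

\definition{Definition 1.1}
Varieties are normal and quasi-projective, and our terminology for
singularities is that of [KoM].
Let $f: X \to S$ be a Calabi-Yau fiber space, and $N^1(X/S)$ the real vector
space of numerical classes of $\Bbb R$-divisors over $S$.
It contains the ample cone $\Cal A(X/S)$, the nef cone $\bar{\Cal A}(X/S)$,
the cone $\Cal B^e(X/S)$ generated by the effective divisors, and
$\Cal A^e(X/S) = \bar{\Cal A}(X/S) \cap \Cal B^e(X/S)$.
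A Cartier divisor is {\it movable} if its base locus over $S$ has codimension
at least 2. Such divisors generate a cone whose closure is denoted by
$\bar{\Cal M}(X/S)$.

A {\it marked minimal model} of $f$ is a $\Bbb Q$-factorial terminal variety
$X'$, projective over $S$ and with $K_{X'}$ nef over $S$, together with a
birational map $\alpha: X' \dashrightarrow X$ over $S$.
The map $\alpha$ is an isomorphism in codimension 1.
We use it to identify the divisors, the spaces $N^1$, and the cones
$\Cal B^e$ and $\bar{\Cal M}$ of $X'$ and $X$.
In particular, $X' \to S$ is again a Calabi-Yau fiber space, and the group
$\operatorname{Bir}(X/S)$ of birational automorphisms over $S$ acts linearly
on $N^1(X/S)$.
The cones $\Cal A^e(X'/S) \subset N^1(X/S)$ are the {\it chambers}.
\enddefinition

\definition{Remark 1.2}
Quasi-projectivity is not assumed in [K2], but it is automatic when
$\dim X = 3$ and $\dim S \le 2$. This is clear for curves.
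If $S$ is a surface, then $K_X$ is torsion locally over $S$ by abundance,
so $S$ has rational singularities ([N]).
A completion of $S$ which is smooth outside $S$ is then projective
([A, Theorem 2.3]).
\enddefinition

\definition{Definition 1.3}
A {\it contraction} of $X/S$ is a rational map
$\pi = g \circ \alpha^{-1}: X \dashrightarrow Z$, where $(X', \alpha)$ is a
marked minimal model, $Z$ is projective over $S$, and $g: X' \to Z$ is a
surjective morphism over $S$ with connected fibers.
We consider $\pi$ up to isomorphisms of $Z$ over $S$.
Its {\it cell} is the cone
$$
g^*\Cal A(Z/S) \subset \bar{\Cal M}(X/S) \cap \Cal B^e(X/S).
$$
The cell depends only on $\pi$, since pull-backs are computed in codimension 1.
A marked minimal model is itself a contraction, with $g = \operatorname{id}$.
The group $\operatorname{Bir}(X/S)$ acts compatibly on the contractions and
on their cells.
\enddefinition

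We use minimal model theory in the following form.

\proclaim{Theorem 1.4}
Let $X$ be a $\Bbb Q$-factorial 3-fold, projective over $S$, and $\Delta$ an
effective $\Bbb R$-divisor such that $(X, \Delta)$ is klt.

(1) {\rm ([K1], [F, Theorem 1.1])}
The cone $\overline{NE}(X/S)$ is generated by its part on which
$K_X + \Delta \ge 0$ and by curves $C$ with
$-6 \le (K_X + \Delta) \cdot C < 0$.

(2) {\rm ([Sh], [KeMM])}
The $(K_X + \Delta)$-minimal model program over $S$ exists and terminates.
If $K_X + \Delta$ is nef over $S$, then $K_X + \Delta \sim_{\Bbb R} h^*B$ for
a surjective morphism $h: X \to Z$ over $S$ with connected fibers and an
$\Bbb R$-Cartier divisor $B$ on $Z$ which is ample over $S$.
\endproclaim

\proclaim{Lemma 1.5}
Let $X \to S$ be a Calabi-Yau fiber space with $\dim X = 3$.

(1) Distinct contractions have disjoint cells.

(2) Let $\Delta \ge 0$ be an $\Bbb R$-divisor such that $(X, \Delta)$ is klt and
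$[\Delta] \in \bar{\Cal M}(X/S)$. Then there is a marked minimal model $X'$
such that $(X', \Delta)$ is klt and $K_{X'} + \Delta$ is nef over $S$.
In particular, $[\Delta]$ lies in a cell.

(3) Every face of a chamber $\Cal A^e(X'/S)$ has the form
$g^*\bar{\Cal A}(Z/S) \cap \Cal B^e(X/S)$ for a contraction $g: X' \to Z$.
\endproclaim

\demo{Proof}
(1) Let $[D]$ lie in the cells of $g_i: X_i \to Z_i$ for $i = 1, 2$.
Since $D$ is nef over $S$ on both $X_i$, its two pull-backs to a common
resolution $\hat X$ agree by the negativity lemma ([KoM, Lemma 3.39]).
So the two morphisms $\hat X \to Z_i$ contract the same curves, and they coincide.

(2) Run the $(K_X + \Delta)$-minimal model program over $S$.
An extremal ray which is negative on $\Delta$ is negative on some movable
divisor. Its curves lie in the base locus of that divisor, so the step is a flip.
This flip is crepant for $K_X \equiv 0$, hence gives a marked minimal model.
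The same holds at each later step, and we conclude by Theorem 1.4 (2).

(3) Let $z$ be a relative interior point of a face $F$.
By Theorem 1.4 (2), $z$ lies in the cell of a morphism $g: X' \to Z$.
Any $w \in F$ also lies in the cell of a morphism from $X'$.
This morphism factors through $g$, because $w$ vanishes on the curves on which
$z$ does. Thus $w \in g^*\bar{\Cal A}(Z/S)$.
Conversely, if $w \in g^*\bar{\Cal A}(Z/S) \cap \Cal B^e(X/S)$, then
$z - \epsilon w$ lies in the cell of $g$ for small $\epsilon > 0$, so $w \in F$.
\hfill $\square$
\enddemo

Thus, in order to count chambers and faces, it is enough to count cells.

\head 2. Finiteness in a polyhedral cone
\endhead

The next statement is a form of Shokurov's finiteness of models ([Sh]).
The proof combines the induction of [BCHM, Lemma 7.1] with a standard
use of the length of extremal rays.

\proclaim{Proposition 2.1}
Let $X \to S$ be a Calabi-Yau fiber space with $\dim X = 3$, and
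$D_1, \ldots, D_r$ effective $\Bbb R$-divisors on $X$.
Then the cone $\sum_i \Bbb R_{\ge 0}[D_i]$ meets only finitely many cells.
\endproclaim

\demo{Proof}
We use induction on $r$, for all such fiber spaces at once.
The origin lies in just one cell, which settles the case $r = 0$.
For $t$ in the simplex $\Sigma = \{t \in \Bbb R_{\ge 0}^r ; \sum t_i = 1\}$, put
$D(t) = \sum t_iD_i$.
As $\Sigma$ is compact, it suffices to fix $s \in \Sigma$ and to show that
the classes $[D(t)]$ for $t$ near $s$ meet finitely many cells.

If $[D(s)] \notin \bar{\Cal M}(X/S)$, they meet none.
Otherwise, by Lemma 1.5 (2), we may replace $X$ by a marked minimal model and
assume that $D(s) \equiv g^*A$ over $S$, where $g: X \to T$ is a contraction
and $A$ is ample over $S$.
Note that $g$ is a Calabi-Yau fiber space.
After multiplying $A$ and all the $D_i$ by a small positive number, we may
assume that $(X, \sum D_i)$ is klt.
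Choose $m > 0$ such that $mA \cdot C \ge 6$ for all curves $C$ in the fibers of
$T \to S$.

The function $\mu(t) = \min\{t_i/s_i ; s_i > 0\}$ is continuous, and
$\mu(s) = 1$. Let $t$ belong to the neighborhood of $s$ where
$c = (m+1)\mu(t) > m$. We have
$$
(m+1)D(t) = \Delta + cD(s), \qquad
\Delta = (m+1)\sum_i (t_i - \mu(t)s_i)D_i.
$$
The coefficients of the $D_i$ in $\Delta$ are non-negative, one of them is zero,
and their sum is $m + 1 - c < 1$. In particular, $(X, \Delta)$ is klt.

Suppose that $[D(t)]$ lies in a cell.
Since $\Delta \equiv (m+1)D(t)$ over $T$, we have
$[\Delta] \in \bar{\Cal M}(X/T)$.
Lemma 1.5 (2) and Theorem 1.4 (2), applied over $T$, give a marked minimal model
$X'$ and morphisms $h: X' \to Z$ and $q: Z \to T$ such that $(X', \Delta)$ is
klt and $K_{X'} + \Delta \sim_{\Bbb R} h^*B$ with $B$ ample over $T$.
Being isomorphic to $X$ in codimension 1, $X'$ is also a minimal model over $S$.

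A curve on which $K_{X'} + \Delta$ is negative is not contracted in $T$.
By Theorem 1.4 (1) and the choice of $m$, the divisor $B + mq^*A$ is therefore
nef over $S$.
Moreover, $B + m'q^*A$ is ample over $S$ for $m' \gg 0$.
Hence $B + cq^*A$ is ample over $S$.
Its pull-back to $X'$ has class $(m+1)[D(t)]$, so the cell containing $[D(t)]$
is that of $X \dashrightarrow Z$.

Now $X \dashrightarrow Z$ is also a contraction of $X/T$.
Its cell in $N^1(X/T)$ contains $[\Delta]$, and so meets a cone generated by
$r-1$ of the $D_i$.
By induction, there are finitely many such contractions.
\hfill $\square$
\enddemo

\head 3. The generic fiber
\endhead

From now on, $f: X \to S$ is a Calabi-Yau fiber space with $\dim X = 3$ and
$\dim S > 0$, and $Y = X_{\eta}$ is its generic fiber over $k = \Bbb C(S)$.
Since $X$ has isolated singularities, $Y$ is smooth.
We have $\dim Y \le 2$, $K_Y \equiv 0$ and
$\operatorname{Aut}(Y/k) \subset \operatorname{Bir}(X/S)$.

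The divisor $K_Y$ is torsion, of the same order over $k$ as over $\bar k$.
Let $\tilde Y$ be the base change to $\bar k$ of the associated \'etale cyclic
cover of $Y$. We regard it as a complex variety through an isomorphism of
fields $\bar k \cong \Bbb C$.
By the classification of surfaces, $\tilde Y$ is a K3 surface or an abelian
variety of dimension at most 2.

The covering $\tilde Y \to Y$ is Galois. Its group $G$ is generated by the
cyclic covering group and $\operatorname{Gal}(\bar k/k)$.
It acts on the closed points and the divisors of $\tilde Y$, and by conjugation
on $\operatorname{Aut}(\tilde Y/\bar k)$.
All the orbits are finite, since each of these objects is defined over a finite
extension of $k$.
Invariant divisors and invariant automorphisms descend to $Y$.
A divisor on $Y$ which becomes principal on $\tilde Y$ is torsion, as one sees
by taking a norm.

Let $\tilde M$ be the group of translations of $\tilde Y$, with $\tilde M = 0$
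in the K3 case. Its subgroup $M = \tilde M^G$ acts on $Y$.
Results like the following are proved in greater generality in [L] and [LZe].

\proclaim{Lemma 3.1}
(1) For $a, b \in M$ and a divisor $L$ on $Y$,
$$
(a+b)^*L - L \sim_{\Bbb Q} (a^*L - L) + (b^*L - L).
$$

(2) If $H$ and $L$ are numerically equivalent effective divisors on $Y$, then
$n(H - L) \sim_{\Bbb Q} a^*L - L$ for some $a \in M$ and some integer $n > 0$.
\endproclaim

\demo{Proof}
(1) is the theorem of the square on $\tilde Y$.

(2) On $\tilde Y$ we have $H \sim b^*L$ for some $b \in \tilde M$.
Indeed, on a K3 surface numerical and linear equivalence agree.
On an abelian variety, $H$ and $L$ are pulled back from algebraically equivalent
ample divisors on the quotient by the kernel of their common hermitian form.
Such ample divisors differ by a translation up to linear equivalence
([BL, \S\S 2.5, 3.3]).

Since $H$ and $L$ are $G$-invariant, $H - L \sim b_i^*L - L$ holds for each of
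the conjugates $b_1, \ldots, b_n$ of $b$. We add these relations and put
$a = \sum b_i$.
\hfill $\square$
\enddemo

Suppose for the moment that $\dim Y = 2$.
Put $\Lambda = H^2(\tilde Y, \Bbb Z)$, and view $N = N^1(Y)$ as a rational
subspace of $\Lambda_{\Bbb R}$.
It has signature $(1, \dim N - 1)$, so that
$\Lambda_{\Bbb R} = N \oplus N^{\perp}$.
Let $\Cal C$ be the component of $\{x \in N ; x^2 > 0\}$ which contains the
ample cone $\Cal A(Y)$.
Let $\Gamma_0$ be the group of isometries of $\Lambda$ which preserve $\Cal C$
and are the identity on $N^{\perp}$.
They fix the holomorphic 2-form $\omega$, so they are Hodge isometries.

The group $\Gamma_0$ embeds in $O(N \cap \Lambda)$ with finite index.
Indeed, choose an integer $d > 0$ with
$d\Lambda \subset (N \cap \Lambda) \oplus (N^{\perp} \cap \Lambda)$.
Any isometry of $N \cap \Lambda$ congruent to 1 modulo $d$, extended by the
identity on $N^{\perp}$, then preserves $\Lambda$.
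The use of this group goes back to [St] and [K2, \S 2]; for K3 surfaces over
arbitrary fields, see [BLL].

\proclaim{Lemma 3.2}
There is a subgroup $\Gamma \subset \Gamma_0$ of finite index such that every
$\gamma \in \Gamma$ which preserves $\Cal A(Y)$ acts on $N$ as an element of
$\operatorname{Aut}(Y/k)$.
\endproclaim

\demo{Proof}
The group $G$ acts on the \'etale cohomology
$H^2(\tilde Y, \Bbb Q_{\ell}(1)) \cong \Lambda \otimes \Bbb Q_{\ell}$ by
isometries which fix $N \cap \Lambda$ pointwise.
This action commutes with $\Gamma_0$.
So if an automorphism $\theta$ of $\tilde Y$ induces $\gamma \in \Gamma_0$, then
all its $G$-conjugates induce $\gamma$. We have to find a $G$-invariant $\theta$.

If $\tilde Y$ is a K3 surface, take $\Gamma = \Gamma_0$.
By the Torelli theorem, a Hodge isometry which sends an ample class to an ample
class is induced by a unique automorphism ([H, Chap. 7, Theorem 5.3]).
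The uniqueness makes $\theta$ invariant.

If $\tilde Y$ is abelian, fix a $G$-stable set of points $p_1, \ldots, p_n$ with
$n \ge 3$. We have $\Lambda = \bigwedge^2 H^1(\tilde Y, \Bbb Z)$.
The homomorphism $\bigwedge^2$ on $GL_4$ has kernel $\pm 1$ and restricts to an
isogeny $SL_4 \to SO(\Lambda_{\Bbb Q})$ over $\Bbb Q$.
An isogeny maps arithmetic subgroups to arithmetic subgroups ([Bo, \S 8]).
Hence
$$
\Gamma = \Gamma_0 \cap \{{\tsize\bigwedge^2} u ;\
u \in SL(H^1(\tilde Y, \Bbb Z)),\ u \equiv 1 \bmod n\}
$$
has finite index in $\Gamma_0$.

Let $\gamma = \bigwedge^2 u \in \Gamma$ with $u = 1 + nv$.
Since $\gamma$ fixes $\omega$, the map $u$ preserves
$H^{1,0} = \{\xi ; \xi \wedge \omega = 0\}$.
Thus $u$ and $v$ come from an automorphism and an endomorphism of $\tilde M$,
which we denote by the same letters. The formula
$$
\theta(y) = y + v\Bigl(\sum_{i=1}^n (y - p_i)\Bigr)
$$
defines an automorphism of $\tilde Y$ with linear part $u$, so it induces $\gamma$.
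A conjugate of $\theta$ is given by the same formula with a conjugate $v'$ of $v$.
It also induces $\gamma$, whence $1 + nv' = \pm(1 + nv)$.
As $n \ge 3$, we get $v' = v$.
\hfill $\square$
\enddemo

We recall the reduction theory of hyperbolic lattices.

\proclaim{Theorem 3.3} {\rm ([AMRT, Chap. II], [Lo, Theorem 3.8])}
Let $\Cal C$ be the positive cone of a lattice of signature $(1, \rho - 1)$, and
$\Gamma$ a subgroup of finite index of its orthogonal group which preserves
$\Cal C$. Then there is a rational polyhedral cone $\Pi \subset \bar{\Cal C}$
with $\Cal C \subset \Gamma \cdot \Pi$.
For any rational polyhedral cone $\Pi' \subset \bar{\Cal C}$, the sets
$\gamma\Pi \cap \Pi'$ with $\gamma \in \Gamma$ are finite in number.
\endproclaim

We now allow any $\dim Y \le 2$ again.

\proclaim{Proposition 3.4}
There are effective divisors $L_1, \ldots, L_r$ on $Y$ with the following
property: for each nef divisor $H$ on $Y$, there are
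$\theta \in \operatorname{Aut}(Y/k)$ and $c_i \in \Bbb Q_{\ge 0}$ such that
$\theta^*H \equiv \sum c_iL_i$.
\endproclaim

\demo{Proof}
This is trivial if $\dim Y \le 1$.
Let $\dim Y = 2$, and take $\Gamma$ and $\Pi$ from Lemma 3.2 and Theorem 3.3.

We first show that only finitely many $\Gamma$-translates of $\Cal A(Y)$ meet
$\Pi$ (cf. [MY] for this way of counting walls).
In the abelian case $\Cal A(Y) = \Cal C$, and there is only one translate.
In the K3 case, $\Cal A(Y)$ is cut out of $\Cal C$ by prescribing the sign of
$\delta \cdot x$ for every $\delta \in \operatorname{NS}(\tilde Y)$ with
$\delta^2 = -2$ ([H, Chap. 8]), and $\Gamma$ permutes these $\delta$.
So two distinct translates are strictly separated by some $\delta$.
It is enough to see that finitely many $\delta$ take both signs on $\Pi$.

Fix a finite set of integral generators of $\Pi$, and let $x, y$ be two of them
with $\delta \cdot x > 0 > \delta \cdot y$.
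The reflection $x + (\delta \cdot x)\delta$ of $x$ lies in the closed positive
cone of $\tilde Y$, so its product with $y$ is non-negative. Thus
$$
0 < (\delta \cdot x)\,\vert \delta \cdot y \vert \le x \cdot y.
$$
It follows that $(x+y)^2 > 0$ and that $\delta \cdot (x+y)$ is bounded.
Since $(x+y)^{\perp}$ is negative definite in $\operatorname{NS}(\tilde Y)$ and
$\delta^2 = -2$, there are finitely many such $\delta$.

Let $\gamma_j^{-1}\Cal A(Y)$ be the finitely many translates which meet $\Pi$.
An integral class of $N$ in $\bar{\Cal C}$ is represented by an effective
divisor on $\tilde Y$, by Riemann-Roch in the K3 case and by [BL, \S 3.3] in
the abelian case. The sum of the conjugates of this divisor descends to $Y$ and
represents a multiple of the class.
So we can choose effective divisors $L_i$ on $Y$ which span the edges of all the
cones $\gamma_j\Pi$.

Let $z$ be the class of $H$, and $h$ an integral ample class.
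Apply Theorem 3.3 to the cone $\Pi'$ spanned by $z$ and $h$.
We find one $\gamma \in \Gamma$ such that $\gamma\Pi$ contains $z + \epsilon h$
for arbitrarily small $\epsilon > 0$.
Then $\gamma\Pi$ contains $z$ and meets $\Cal A(Y)$.
Hence $\gamma^{-1}\Cal A(Y) = \gamma_j^{-1}\Cal A(Y)$ for some $j$.
The element $\gamma_j\gamma^{-1}$ sends $z$ into $\gamma_j\Pi$, and it acts as
an automorphism of $Y$ by Lemma 3.2.
\hfill $\square$
\enddemo

\head 4. Fiber spaces over a base of positive dimension
\endhead

\proclaim{Proposition 4.1}
There is a cone $P \subset N^1(X/S)$, generated by finitely many effective
divisors, such that every cell has a $\operatorname{Bir}(X/S)$-translate
which meets $P$.
\endproclaim

\demo{Proof}
Let $V \subset N^1(X/S)$ be the subspace spanned by the prime divisors $E$ with
$f(E) \ne S$. If $C$ is an effective Cartier divisor on $S$ containing $f(E)$,
then $-[E] = [f^*C - E]$ is an effective class.
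So $V$ is generated as a cone by finitely many effective divisors.

Put $W = N^1(X/S)/V$. For a divisor $L$ on $Y$, let $\bar L$ be its closure in
$X$, and $\langle L \rangle$ the class of $\bar L$ in $W$.
These classes span $W$, depend only on the $\Bbb Q$-linear equivalence class of
$L$, and are compatible with the action of $\operatorname{Aut}(Y/k)$.
For $a \in M$, write the action of $a^*$ on $W$ as $1 + \nu(a)$.
Lemma 3.1 (1) and the identity $(a+b)^* = b^*a^*$ give
$$
\nu(a+b) = \nu(a) + \nu(b), \qquad \nu(b)\nu(a) = 0.
$$
As $\operatorname{End}(W)$ has finite dimension, we can choose
$a_1, \ldots, a_d \in M$ such that the real span of the $\nu(a_j)$ contains
$\nu(M)$.
Let $\Theta = \{\sum \epsilon_ja_j ; \epsilon_j \in \{0, 1\}\}$.
With the $L_i$ of Proposition 3.4, we define
$$
P = V + \sum_{e \in \Theta} \sum_{i=1}^r \Bbb R_{\ge 0}[e^*\bar L_i].
$$

Let $X \dashrightarrow Z$ be a contraction, and $D$ the pull-back to $X$ of a
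hyperplane section of $Z$. Its class lies in the cell.
Since $D$ moves without fixed components and $\dim Y \le 2$, the effective
divisor $D_{\eta}$ is nef.
After replacing $D$ by a multiple and applying an element of
$\operatorname{Aut}(Y/k)$, we have $D_{\eta} \equiv L = \sum c_iL_i$ with
integers $c_i \ge 0$. By Lemma 3.1 (2),
$$
\langle D_{\eta} \rangle = \bigl(1 + \tfrac 1n \nu(a)\bigr)\langle L \rangle
$$
for some $a \in M$ and $n > 0$.
Write $\frac 1n \nu(a) = \sum t_j\nu(a_j)$, and put
$b = -\sum \lfloor t_j \rfloor a_j \in M$. Then
$$
b^*\langle D_{\eta} \rangle =
\Bigl(1 + \sum_j (t_j - \lfloor t_j \rfloor)\nu(a_j)\Bigr)\langle L \rangle.
$$
A point of the cube $[0,1]^d$ is a convex combination of the vertices.
So the operator on the right is a convex combination of the operators
$1 + \nu(e) = e^*$ with $e \in \Theta$.
Thus $b^*\langle D_{\eta} \rangle$ is a non-negative combination of the
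$\langle e^*L_i \rangle$. This means that $b^*[D] \in P$.
\hfill $\square$
\enddemo

\proclaim{Theorem 4.2}
Let $f: X \to S$ be a Calabi-Yau fiber space with $\dim X = 3$ and $\dim S > 0$.

(1) The contractions of $X/S$ which are morphisms, and hence the faces of
$\Cal A^e(X/S)$, are finite in number modulo $\operatorname{Aut}(X/S)$.

(2) The contractions of $X/S$, and hence the chambers and all their faces, are
finite in number modulo $\operatorname{Bir}(X/S)$.
In particular, $f$ has finitely many minimal models up to isomorphism over $S$.
\endproclaim

\demo{Proof}
We begin with (2). Every orbit of cells has a member which meets $P$ by
Proposition 4.1, and $P$ meets finitely many cells by Proposition 2.1.
The assertion follows from Lemma 1.5 (1) and (3).

For (1), fix a contraction $g: X \to Z$ which is a morphism.
By (2), it suffices to consider the morphisms
$g_{\lambda} = g \circ \theta_{\lambda}: X \to Z$ with
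$\theta_{\lambda} \in \operatorname{Bir}(X/S)$.
Each $g_{\lambda}$ is a minimal model of the Calabi-Yau fiber space $g$, marked
by $\theta_{\lambda}$.
Since $\dim Z > 0$, we may apply (2) to $g$. So the $g_{\lambda}$ fall into
finitely many isomorphism classes over $Z$.
An isomorphism over $Z$ between $g_{\lambda}$ and $g_{\lambda'}$ is an element
$\beta \in \operatorname{Aut}(X/S)$ with
$g_{\lambda} = g_{\lambda'} \circ \beta$.
\hfill $\square$
\enddemo

\proclaim{Theorem 4.3}
A 3-fold of positive Kodaira dimension has finitely many isomorphism classes of
minimal models.
\endproclaim

\demo{Proof}
Let $S$ be the $\operatorname{Proj}$ of the canonical ring, so that $\dim S > 0$.
By abundance, every minimal model is a Calabi-Yau fiber space over $S$.
These fiber spaces are birational over $S$, because the canonical ring is a
birational invariant. Now apply Theorem 4.2 (2).
\hfill $\square$
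\enddemo

\Refs
\widestnumber\key{BCHM}

\ref\key A \by M. Artin
\paper Some numerical criteria for contractability of curves on algebraic surfaces
\jour Amer. J. Math. \vol 84 \yr 1962 \pages 485--496 \endref

\ref\key AMRT \by A. Ash, D. Mumford, M. Rapoport and Y.-S. Tai
\book Smooth compactifications of locally symmetric varieties
\bookinfo 2nd ed. \publ Cambridge Univ. Press \yr 2010 \endref

\ref\key BCHM \by C. Birkar, P. Cascini, C. Hacon and J. McKernan
\paper Existence of minimal models for varieties of log general type
\jour J. Amer. Math. Soc. \vol 23 \yr 2010 \pages 405--468 \endref

\ref\key BL \by C. Birkenhake and H. Lange
\book Complex abelian varieties \bookinfo 2nd ed. \publ Springer \yr 2004 \endref

\ref\key BLL \by M. Bright, A. Logan and R. van Luijk
\paper Finiteness results for K3 surfaces over arbitrary fields
\jour Eur. J. Math. \vol 6 \yr 2020 \pages 336--366 \endref

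\ref\key Bo \by A. Borel
\book Introduction aux groupes arithm\'etiques \publ Hermann \yr 1969 \endref

\ref\key F \by O. Fujino
\paper Fundamental theorems for the log minimal model program
\jour Publ. Res. Inst. Math. Sci. \vol 47 \yr 2011 \pages 727--789 \endref

\ref\key FHS \by S. Filipazzi, C. Hacon and R. Svaldi
\paper Boundedness of elliptic Calabi-Yau threefolds
\jour J. Eur. Math. Soc. \yr 2025 \endref

\ref\key H \by D. Huybrechts
\book Lectures on K3 surfaces \publ Cambridge Univ. Press \yr 2016 \endref

\ref\key K1 \by Y. Kawamata
\paper On the length of an extremal rational curve
\jour Invent. Math. \vol 105 \yr 1991 \pages 609--611 \endref

\ref\key K2 \by Y. Kawamata
\paper On the cone of divisors of Calabi-Yau fiber spaces
\jour Internat. J. Math. \vol 8 \yr 1997 \pages 665--687 \endref

\ref\key KM \by Y. Kawamata and K. Matsuki
\paper The number of the minimal models for a 3-fold of general type is finite
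\jour Math. Ann. \vol 276 \yr 1987 \pages 595--598 \endref

\ref\key KeMM \by S. Keel, K. Matsuki and J. McKernan
\paper Log abundance theorem for threefolds
\jour Duke Math. J. \vol 75 \yr 1994 \pages 99--119
\finalinfo Corrections, ibid. 122 (2004), 625--630 \endref

\ref\key KoM \by J. Koll\'ar and S. Mori
\book Birational geometry of algebraic varieties
\publ Cambridge Univ. Press \yr 1998 \endref

\ref\key L \by Z. Li
\paper On the relative Morrison-Kawamata cone conjecture (II)
\paperinfo arXiv:2309.04673 \endref

\ref\key LZa \by Z. Li and H. Zhao
\paper On the relative Morrison-Kawamata cone conjecture
\paperinfo arXiv:2206.13701 \endref

\ref\key LZe \by Z. Li and Z. Zheng
\paper On the relative Morrison-Kawamata cone conjecture (III):
fundamental domains for degenerate cones
\paperinfo arXiv:2612.23839 \endref

\ref\key Lo \by E. Looijenga
\paper Discrete automorphism groups of convex cones of finite type
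\jour Compos. Math. \vol 150 \yr 2014 \pages 1939--1962 \endref

\ref\key MS \by J. Moraga and T. Stark
\paper The geometric cone conjecture in relative dimension two
\paperinfo arXiv:2409.13068 \endref

\ref\key MY \by E. Markman and K. Yoshioka
\paper A proof of the Kawamata-Morrison cone conjecture for holomorphic
symplectic varieties of $K3^{[n]}$ or generalized Kummer deformation type
\jour Int. Math. Res. Not. \yr 2015 \pages 13563--13574 \endref

\ref\key N \by N. Nakayama
\paper The singularity of the canonical model of compact K\"ahler manifolds
\jour Math. Ann. \vol 280 \yr 1988 \pages 509--512 \endref

\ref\key Sh \by V. V. Shokurov
\paper 3-fold log models
\jour J. Math. Sci. \vol 81 \yr 1996 \pages 2667--2699 \endref

\ref\key St \by H. Sterk
\paper Finiteness results for algebraic K3 surfaces
\jour Math. Z. \vol 189 \yr 1985 \pages 507--513 \endref

\ref\key X \by F. Xu
\paper On the cone conjecture for pairs of large Kodaira dimension
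\paperinfo arXiv:2405.20899 \endref

\endRefs

\enddocument
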